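\documentclass[a4paper,11pt]{report}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem*{theo}{Theorem}
\newtheorem{prop}{Proposition}[chapter]
\newtheorem{lemm}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[prop]{Definition}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Cb}{\overline{\mathbb C}_+}
\newcommand{\M}{\mathcal M}
\newcommand{\e}{\varepsilon}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{The Plateau problem, Dirichlet's energy and Schiffer variations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\chapter*{Abstract}

We give a short proof of Desideri's theorem that a generic polygon of $\R^3$, one of whose vertices may lie at infinity, bounds an immersed minimal disk, with a helicoidal end at the infinite vertex. Polygons are understood to have no self-intersection, and an example shows that this is necessary. Of the genericity hypothesis we use only that the two infinite edges are not parallel.

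The proof rests on one operation. At a branch point, one coordinate of the surface is the real part of $w^m$, and we replace $w^m$ by a nearby polynomial. At a true branch point, a residue computation shows that this lowers Dirichlet's energy. At a false one, it preserves the energy and increases a conformal radius. A minimizer of largest conformal radius is therefore immersed, in the interior and along the edges.

\paragraph*{Keywords} Minimal surfaces, polygonal boundaries, branch points, helicoidal ends, Schiffer variations.

\paragraph*{Mathematics Subject Classification} 53A10, 49Q05, 30C70.

\chapter*{Introduction}

This text gives a new proof of the main theorem of L.~Desideri's memoir \cite{Des} on the Plateau problem for polygons. Her proof carries out a programme of R.~Garnier \cite{Gar}. It goes through the Riemann--Hilbert problem, the behaviour of the Schlesinger system at its fixed singularities, and an induction on the number of edges. The proof below is variational. Besides elementary function theory, it uses Dirichlet's principle, the Courant--Lebesgue lemma, the Poisson representation of positive harmonic functions, and the uniformization of the sphere.

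\bigskip

For a closed curve, J.~Douglas \cite{Dou} and T.~Rad\'o \cite{Rad} constructed a minimal disk which might have branch points. The classical way to exclude them has several stages. One first shows that the disk minimizes area. R.~Osserman \cite{Oss} then cuts and reglues it along a curve of self-intersection issuing from a true branch point (see also M.~Micallef and B.~White \cite{MW}). False branch points need a separate, global argument, due to R.~Gulliver \cite{Gul}, H.~W.~Alt \cite{Alt}, and Gulliver, Osserman and H.~L.~Royden \cite{GOR}. Analytic boundary arcs were treated by Gulliver and F.~D.~Lesley \cite{GL}, and $C^{1,\alpha}$ curves very recently by R.~Gao \cite{Gao}. For a class of unbounded curves, F.~Tomi \cite{Tom} obtained properly immersed solutions of quadratic area growth. None of these theorems is used here.

Our method needs no comparison of areas, no curve of self-intersection and no global study of ramified maps. Several of its ingredients have precedents. A.~Tromba \cite{Tro} attacks branch points through variations of high order of the energy. The closest construction is that of Y.~Guo \cite{Guo}, who reparametrizes the boundary of a half-disk by the $m$-th root of a Blaschke product and extends harmonically. He applies it to sheets that agree to infinite order, and relies on \cite{GL} and \cite{GOR} for the two cases that occur here. That a Schiffer variation moves the branch points of a covering at constant energy is classical, see D.~Toledo \cite[Remark~2]{Tol}, and Gao also uses a replacement of this kind. Finally, maximizing a derivative is the device of the usual proof of the Riemann mapping theorem. What appears to be new is the computation of the leading term of the energy at every true branch point (Section~\ref{s-true}), and the extremal choice that avoids the false ones (Section~\ref{s-false}). This choice yields one immersed minimizer, which is what the theorem asks for. The classical theory shows more, namely that every minimizer is immersed.

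\subsection*{Outline of the chapters}

Let $\C_+=\{\Im z>0\}$ and $\Cb=\C_+\cup\R$. We prove the following statement.

\begin{theo}[Plateau problem for polygons]
Let $P\subset\R^3$ be a polygon without self-intersection, which is either closed, or has one vertex at infinity and two non-parallel infinite edges. Then $P$ bounds a minimal disk $X:\Cb\to\R^3$ that is immersed in the interior and along the open edges.

If $P$ has a vertex at infinity, the disk has a helicoidal end there: in suitable orthonormal coordinates $\R^3=\C\times\R$,
\begin{equation}\tag{H}\label{end}
X(z)=\Bigl(\lambda z^\beta,\ \frac h\pi\arg z\Bigr)+O(|z|^{-\delta}),
\qquad \delta=\min(\beta,1-\beta),
\end{equation}
as $z\to\infty$, and this expansion may be differentiated. Here $\lambda>0$, the angle between the infinite edges is $\beta\pi\in(0,\pi)$, and $|h|$ is the distance between the lines that carry them.
\end{theo}

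A polygon in generic position has no two parallel edges, so this gives \cite[Th\'eor\`eme~0.1]{Des}. Three comments are needed. First, the pitch of the helicoid is dictated by $P$, and it is zero when the two lines are coplanar. Second, the absence of self-intersections is not spelled out in the statement of \cite{Des}, but the theorem is false without it (Section~\ref{s-cross}). Third, \cite{Des} also reformulates the theorem by means of a class of disks with prescribed angles at the vertices. These angle conditions occur neither in the theorem nor in its restatement \cite[Theorem~2]{DJ}, and they cannot always be met (Section~\ref{s-angle}). We claim nothing about the angles at finite vertices.

\paragraph*{Chapter \ref{c1}. Minimal disks with a polygonal boundary}
We recall the reflection principle, and show that linear growth forces the expansion \eqref{end}.

\paragraph*{Chapter \ref{c2}. Deformations of the conformal structure}
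We cut a disk out of the parameter domain, sew in another one, and compute the change of energy.

\paragraph*{Chapter \ref{c3}. Minimizing disks}
We show that the set of minimizers is non-empty and, once normalized, compact.

\paragraph*{Chapter \ref{c4}. Branch points}
We show that no minimizer has a true branch point, and that an extremal one has no false branch point.

\chapter{Minimal disks with a polygonal boundary}\label{c1}

This chapter fixes the notation and describes a minimal disk along the edges and at the last vertex. The product $A\cdot B$ on $\C^3$ is complex bilinear, and $B_R=\{z\in\C_+:|z|<R\}$.

\section{Definitions}

The polygon $P$ has vertices $a_1,\dots,a_N\in\R^3$, with $N\ge2$, and a last vertex $a_\infty\in\R^3\cup\{\infty\}$. Its \emph{first edge} goes from $a_\infty$ to $a_1$, and its \emph{last edge} from $a_N$ to $a_\infty$. These edges are not parallel; if $P$ is closed, we take for $a_\infty$ any genuine corner. Choose coordinates $\R^3=\C\times\R$ and $\beta\in(0,1)$ so that the last edge lies in $\R\times\{0\}$, the first lies in $e^{i\beta\pi}\R\times\{h\}$, and they approach $a_\infty$ in the directions $1$ and $e^{i\beta\pi}$ respectively. If $P$ is closed, then $h=0$ and $a_\infty=0$.

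The energy of a map $X$ on a domain $\Omega$ is $E(X,\Omega)=\frac12\int_\Omega|\nabla X|^2$. It is conformally invariant.

\begin{defi}
A continuous map $X:\Cb\to\R^3$ is \emph{admissible} if it belongs to $H^1(B_R)$ for every $R$, and if $X(s)$ runs once through $P$, weakly monotonically, from $a_\infty$ to $a_\infty$, as $s$ goes from $-\infty$ to $+\infty$. It is \emph{normalized} if $X(0)=a_1$ and $X(1)=a_N$.

A \emph{minimal disk} is an admissible map that is conformal and harmonic, that is, $X=\Re F$ with $F:\C_+\to\C^3$ holomorphic and $F'\cdot F'=0$.
\end{defi}

Every admissible map can be normalized by an increasing real affine change of variable. A minimal disk is immersed wherever $F'\ne0$.

\section{The reflection principle}

\begin{lemm}[Schwarz]\label{l-refl}
Let $X=\Re F$ be conformal and harmonic in $\C_+$, and continuous up to an open interval $I\subset\R$ which it maps into the $x_1$-axis. After adding an imaginary constant, $F$ extends holomorphically across $I$, with $F(I)\subset\R\times i\R\times i\R$. If $X$ is constant on $I$, it is constant.
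\end{lemm}

\begin{proof}
Since $X_2$ and $X_3$ vanish on $I$, the functions $F_2$ and $F_3$ extend, with imaginary values on $I$. Then $(F_1')^2=-(F_2')^2-(F_3')^2$ has non-negative boundary values. So $\Im F_1'$ tends to $0$ on $I$, and $F_1'$ extends with real values. If $F_1'=0$ on $I$, the same identity gives $F'=0$ on $I$.
\end{proof}

Thus $X(\bar z)$ is the image of $X(z)$ under the half-turn about the edge. Moreover, a minimal disk maps $\R$ homeomorphically onto $P\setminus\{a_\infty\}$.

\section{Behaviour at the last vertex}

Expansions of the following kind are classical; compare \cite{Dan} and \cite[Chapter~3]{Des}.

\begin{lemm}\label{l-end}
Let $X$ be continuous on $\Cb$, conformal and harmonic in $\C_+$, with $|X(z)|\le C(1+|z|)$. Suppose that $X$ maps $(-\infty,0]$ into the first edge and $[1,\infty)$ into the last, weakly monotonically in the direction of $P$. Then \eqref{end} holds for $|z|\ge2$, with $\lambda\ge0$ and an error constant depending only on $C$ and $P$. Moreover, $\lambda>0$ if and only if $a_\infty=\infty$. In both cases, $X(z)\to a_\infty$ as $z\to\infty$.
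\end{lemm}

\begin{proof}
Put $U=(F_1+iF_2)/2$ and $V=(F_1-iF_2)/2$, so that $X_1+iX_2=U+\overline V$, and set
\[
u_1=z^{1-\beta}U',\qquad u_2=z^\beta V',\qquad u_3=izF_3'.
\]
Conformality reads $u_3^2=4zu_1u_2$. By Lemma~\ref{l-refl}, the functions $U',V',iF_3'$ are real on $(1,\infty)$, and $e^{-i\beta\pi}U',e^{i\beta\pi}V',iF_3'$ are real on $(-\infty,0)$. So each $u_j$ is real on both intervals, and extends holomorphically to $\C\setminus[0,1]$.

The gradient estimate for the reflected map, on disks of radius $|z|/4$, bounds $F'$ on $|z|\ge2$ in terms of $C$ and $P$. Hence $u_1$ and $u_2$ are $o(|z|)$, and so are holomorphic at $\infty$. Then $u_3=O(|z|^{1/2})$ is holomorphic at $\infty$ too, and therefore $u_1(\infty)u_2(\infty)=0$.

Monotonicity on the two edges means that
\[
u_1(\pm s)\,s^{\beta-1}\pm u_2(\pm s)\,s^{-\beta}\ge0\qquad(s>1).
\]
If $u_2(\infty)\neq0$, then $u_1=O(1/z)$, the second term dominates, and one of the two inequalities fails. So $u_2(\infty)=0$, and $\lambda:=u_1(\infty)/\beta\ge0$. Integration gives
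\[
X(z)=\bigl(\lambda z^\beta,\ u_3(\infty)\arg z\bigr)+\text{const}+O(|z|^{-\delta}).
\]
The boundary conditions force the constant to vanish, and give $u_3(\infty)=h/\pi$. The error is controlled by the bounds for the $u_j$ on $|z|=2$, and the expansion may be differentiated.

If $\lambda>0$, the last edge is unbounded. If $\lambda=0$, then $u_3^2=4zu_1u_2\to0$, so $h=0$ and $X\to0$. The first and last edges then meet, and $P$ is closed.
\end{proof}

\chapter{Deformations of the conformal structure}\label{c2}

When $P$ is unbounded, the energy is infinite and only differences of energy make sense. We define them, and then compute them for the one kind of deformation that we shall use.

\section{Relative energy}

\begin{defi}
Two admissible maps $X$ and $Y$ have \emph{the same end} if $X=Y\circ\chi$ for large $|z|$, where $\chi(z)=bz+b_0+b_1z^{-1}+\cdots$ is a convergent real series with $b>0$. Let $\Omega_R$ be the bounded part of $\C_+$ cut off by the curve $\chi(\{|z|=R\})$. For large $R$, we put
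\[
E(Y:X)=E(Y,\Omega_R)-E(X,B_R).
\]
\end{defi}

By conformal invariance this does not depend on $R$, and $E(Z:X)=E(Z:Y)+E(Y:X)$. If $X$ is a minimal disk, it is injective on $\R$, so $\chi$ is unique. If the total energies are finite, $E(Y:X)$ is their difference.

\section{The energy formula}\label{s-sew}

Let $X=\Re F$ be admissible and harmonic. A \emph{chart} is a univalent function $\alpha$ on $\{|w|<2\}$ of one of two kinds.
\begin{itemize}
\item An \emph{interior chart} takes its values in $\C_+$.
\item A \emph{boundary chart}, used only when $X$ is a minimal disk, commutes with conjugation, satisfies $\alpha'(0)>0$, and sends $(-2,2)$ into the preimage of an open edge. We then take this edge along the $x_1$-axis, and extend $F$ by Lemma~\ref{l-refl}.
\end{itemize}
We write $F(w)$ for $F(\alpha(w))$.

Let $\psi$ be holomorphic and uniformly close to the identity on $\{\frac12<|\zeta|<\frac32\}$. For a boundary chart, we require $\psi$ to commute with conjugation. The image of the unit circle under $\psi$ bounds a Jordan domain $\Omega$. Remove $\alpha(\Omega)$ from the Riemann sphere, and sew in the disk $\{|\zeta|\le1\}$ by means of $\alpha\circ\psi$. For an interior chart, perform the mirror operation in the lower half-plane as well.

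The result is a Riemann surface homeomorphic to the sphere. It has a unique uniformization whose restriction $\chi$ to the unmodified part satisfies $\chi(z)=z+O(1/z)$ at infinity. By uniqueness, this uniformization commutes with conjugation, and so it sends the upper half of the surface onto $\C_+$.

Define $Y:\Cb\to\R^3$ as $X\circ\chi^{-1}$ on the unmodified part, and as the harmonic extension of $\Re(F\circ\psi)$ on the new disk. For an interior chart, $Y$ is admissible. For a boundary chart, $Y_2$ and $Y_3$ vanish on the real diameter by symmetry, so $Y$ is admissible provided that $Y_1$ is monotone there. In both cases $Y$ has the same end as $X$.

\begin{lemm}\label{l-energy}
Write $F\circ\psi=\sum_{k\in\mathbb Z}g_k\zeta^k$ near the unit circle, and put
\[
\Delta=\sum_{k\ge1}k\,\bigl(\Re(g_k\cdot g_{-k})+|g_{-k}|^2\bigr).
\]
Then $E(Y:X)=\pi\Delta$ for an interior chart, and $E(Y:X)=\pi\Delta/2$ for a boundary chart.
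\end{lemm}

\begin{proof}
By Stokes' formula, the energy removed is
\[
\frac12\int_\Omega|F'|^2=\frac1{4i}\oint_{\partial\Omega}\overline F\cdot dF
=\frac\pi2\sum_{k\ge1}k\,\bigl(|g_k|^2-|g_{-k}|^2\bigr).
\]
The harmonic extension is the real part of $g_0+\sum_{k\ge1}(g_k+\overline{g_{-k}})\zeta^k$, and has energy $\frac\pi2\sum_{k\ge1}k\,|g_k+\overline{g_{-k}}|^2$. The difference is $\pi\Delta$. For a boundary chart, both energies are halved by symmetry.
\end{proof}

\chapter{Minimizing disks}\label{c3}

We now introduce the set in which the solution will be chosen, and show that it is non-empty and compact. Branch points are still allowed.

\begin{defi}
We denote by $\M(P)$ the set of minimal disks $X$ that lie in the closed convex hull of $P$ and satisfy $E(Y:X)\ge0$ for every admissible $Y$ with the same end as $X$.
\end{defi}

This set is invariant under increasing real affine changes of variable.

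\section{Closed polygons}

We recall the Courant--Lebesgue lemma \cite{Cou}. For an admissible $X$, $s\in\R$ and $0<\rho<1$, there is $r\in(\rho,\sqrt\rho)$ such that the image of the half-circle $|z-s|=r$ has length at most
\[
\bigl(4\pi E(X,B_{|s|+1})/|\log\rho|\bigr)^{1/2}.
\]
Under an energy bound, boundary values that run monotonically along a fixed compact simple arc are therefore equicontinuous. The same holds for normalized parametrizations of a closed polygon. Indeed, the complement of a short interval contains two of the points $0,1,\infty$, so it is not mapped to a short arc.

The next proof is Courant's form of the Douglas--Rad\'o argument.

\begin{prop}\label{p-closed}
If $P$ is closed, then $\M(P)$ is not empty.
\end{prop}

\begin{proof}
View $\Cb\cup\{\infty\}$ as a closed disk, and minimize the total energy among the admissible maps that are continuous on it. The infimum is finite, as a cone over $P$ shows. By Dirichlet's principle, there is a minimizing sequence of normalized harmonic maps. Its boundary values are equicontinuous, so a subsequence converges uniformly. The limit $X=\Re F$ is a minimizer by Fatou's lemma, and lies in the convex hull of $P$ by the maximum principle.

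In any interior chart, take $\psi(\zeta)=\zeta+c/\zeta$ with $c\in\C$ small. Then $F\circ\psi=F+cF'/\zeta+O(|c|^2)$, and Lemma~\ref{l-energy} gives
\[
0\le\Delta=\Re\bigl(c\,F'(0)\cdot F'(0)\bigr)+O(|c|^2).
\]
Hence $F'\cdot F'=0$.
\end{proof}

\section{Compactness}

Suppose that $a_\infty=\infty$. A suitable affine function $\ell$ of $\Re\bigl(e^{-i\beta\pi/2}(x_1+ix_2)\bigr)$ increases towards infinity on both infinite edges and satisfies $\ell(x)\ge1+|x|$ on $P$, hence on its closed convex hull. For large $k$, the plane $\ell=k$ meets $P$ in two points. Cut $P$ at these points and join them by a segment. This gives a closed polygon without self-intersection, the \emph{$k$-th truncation} of $P$. We take as its last vertex the new vertex on the first edge.

\begin{prop}\label{p-compact}
Let $P_k$ be either the constant sequence $P$ or, if $a_\infty=\infty$, the sequence of its truncations. Let $X_k\in\M(P_k)$ satisfy $X_k(0)=a_1$ and $X_k(1)=a_N$. Then a subsequence converges locally uniformly on $\Cb$ to some $X\in\M(P)$, which satisfies \eqref{end}. If $P_k=P$, then along this subsequence $X_k(z_k)\to a_\infty$ whenever $z_k\to\infty$.
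\end{prop}

\begin{proof}
We may assume that the points of $[0,1]$ which $X_k$ sends to $a_1,\dots,a_N$ converge. Let $S$ be the finite set of their limits. Constants $C$ are independent of $k$.

\smallskip\noindent\textbf{Growth.}
We claim that $|X_k(z)|\le C(1+|z|)$. This is clear if $P$ is closed. Otherwise, the positive harmonic function $v_k=\ell\circ X_k$ has the representation
\[
v_k(z)=c_k\Im z+\frac1\pi\int_\R\frac{\Im z}{|z-s|^2}\,v_k(s)\,ds,\qquad c_k\ge0.
\]
It is uniformly bounded on $[0,1]$, non-increasing on $(-\infty,0]$ and non-decreasing on $[1,\infty)$. Put $M_k=v_k(i)\ge1$, and let $R\ge1$. The formula at $z=i$ gives $v_k(\pm2R)\le4\pi RM_k$, so $v_k\le CRM_k$ on $[-2R,2R]$. For $|z|\le R$ and $|s|\ge2R$, we have $\Im z/|z-s|^2\le8R/(1+s^2)$. It follows that
\[
|X_k(z)|\le v_k(z)\le CM_k(1+|z|).
\]
Suppose that $M_k\to\infty$ along a subsequence. Take an open interval $I$ whose closure lies in $(0,1)\setminus S$. By reflection, a further subsequence of $X_k/M_k$ converges on $\C_+\cup I$ to a conformal harmonic map, continuous up to $I$ and zero there. By Lemma~\ref{l-refl} this map is zero, which contradicts $\ell(X_k(i))/M_k=1$. The claim follows.

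\smallskip\noindent\textbf{Convergence.}
By the claim, on each compact interval the maps $X_k$ eventually take their values in a fixed bounded part of $P$. By reflection, a subsequence converges with all derivatives, locally uniformly on $\Cb\setminus S$, to a conformal harmonic map $X$. For $R\ge2$, Green's formula and conformality give
\[
2E(X_k,B_R)=\int_{\partial B_R}X_k\cdot\partial_{\mathbf n}X_k
\le\sup_{B_R}|X_k|\cdot\operatorname{length}\bigl(X_k|_{\partial B_R}\bigr).
\]
(To justify this at the vertices, remove small half-disks given by the Courant--Lebesgue lemma.) The right side is bounded as $k\to\infty$, by monotonicity on $[-R,R]$ and smooth convergence on the half-circle.

The boundary values are therefore locally equicontinuous. By the maximum principle, the convergence is uniform on each $\overline{B_R}$, and by Fatou's lemma $E(X,B_R)$ is finite. Lemma~\ref{l-end} applies to $X$. It gives \eqref{end} and shows that $X$ runs through the whole of $P$. So $X$ is a minimal disk, and it lies in the closed convex hull of $P$.

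If $P_k=P$, the same lemma applies to the $X_k$ with a uniform error. Their coefficients $\lambda_k$ then tend to $\lambda$, and the last assertion of the proposition follows.

\smallskip\noindent\textbf{Minimality.}
Let $Y$ be admissible, with $X=Y\circ\chi$ near infinity. Choose a half-annulus $Q=\{z\in\Cb:R\le|z|\le R'\}$, with $R$ large, such that $F'\neq0$ on $Q\cap\R$. Let $\eta(|z|)\in[0,1]$ be smooth, equal to $0$ for $|z|\le R$ and to $1$ for $|z|\ge R'$. Put $Z_k=(1-\eta)X+\eta X_k$.

Since $Z_k\to X$ in $C^1(Q)$, for large $k$ the map $Z_k$ sends $Q\cap\R$ monotonically into the first and last edges. The map equal to $Y$ on $\Omega_R$ and to $Z_k\circ\chi^{-1}$ elsewhere is then admissible for $P_k$, with the same end as $X_k$. Hence
\[
E(X_k,B_R)+E(X_k,Q)\le E(Y,\Omega_R)+E(Z_k,Q).
\]
The two integrals over $Q$ have the same limit. By Fatou's lemma, $E(X,B_R)\le E(Y,\Omega_R)$.
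\end{proof}

By Propositions~\ref{p-closed} and~\ref{p-compact}, the set $\M(P)$ is never empty. Taking a constant sequence shows that each of its elements satisfies \eqref{end}, with $\lambda>0$ if $a_\infty=\infty$.

\chapter{Branch points}\label{c4}

A \emph{branch point} of a minimal disk is a zero of $F'$ in $\C_+$, or on a real interval mapped to an open edge. To prove the theorem, it remains to find an element of $\M(P)$ that has none. We treat interior and boundary points together.

\section{Normal form}\label{s-normal}

Let $z_0$ be a branch point, so that $F'(z)=A_0(z-z_0)^{m-1}+\cdots$ with $A_0\ne0$ and $m\ge2$. Since $A_0\cdot A_0=0$, the vectors $\Re A_0$ and $\Im A_0$ are orthogonal and of equal length. Take them as the directions of the first two axes, and arrange that $F(z_0)=0$. If $z_0$ is real, the first axis carries the edge by Lemma~\ref{l-refl}, and $m$ is odd by monotonicity.

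Extracting an $m$-th root of $F_1$, we obtain an arbitrarily small chart $\alpha$, with $\alpha(0)=z_0$, in which $F_1=\rho w^m$ for some $\rho>0$. Split the Taylor series as
\[
F(w)=H(w^m)+T(w),
\]
where $T$ collects the terms whose exponent is not a multiple of $m$. The branch point is \emph{false} if $T=0$, and \emph{true} otherwise.

In the true case, $T(w)=Aw^n+O(w^{n+1})$ with $A\ne0$, $n>m$ and $m\nmid n$. The first component of $A$ vanishes. The coefficient of $w^{m+n-2}$ in $F'\cdot F'=0$ gives $(1,i,0)\cdot A=0$, so the second component vanishes too. Therefore
\begin{equation}\label{AA}
A\cdot A\ne0,\qquad\text{and}\quad A\cdot A<0\ \text{ if $z_0$ is real}.
\end{equation}

We shall apply Section~\ref{s-sew} to the maps
\[
\psi_\e(\zeta)=\zeta\Bigl(1+\frac{2t\e}{\zeta}+\frac{\e^2}{\zeta^2}\Bigr)^{1/m}
\qquad(|\zeta|>|\e|),
\]
where $t\in[0,\frac34]$ is fixed. The small parameter $\e$ is complex if $z_0\in\C_+$, and positive if $z_0\in\R$. The $m$-th power of $\psi_\e$ is the polynomial
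\[
p_\e(\zeta)=\zeta^{m-2}(\zeta^2+2t\e\zeta+\e^2).
\]
The resulting map $Y$ is always admissible. Indeed, $Y_1=\rho\Re p_\e$ on the new disk. If $z_0$ is real, then
\[
p_\e'(\zeta)=\zeta^{m-3}\bigl(m\zeta^2+2(m-1)t\e\zeta+(m-2)\e^2\bigr)\ge0\qquad(\zeta\in\R),
\]
because $m\ge3$ is odd and $t^2<\frac34\le m(m-2)/(m-1)^2$.

\section{True branch points}\label{s-true}

The sign of the change of energy comes from the following algebraic lemma, in which $\psi_1$ and $p_1$ correspond to $\e=1$.

\begin{lemm}\label{l-sign}
Let $2\le m<n$ with $m\nmid n$, and write $\psi_1^n=\sum_{k\le n}c_k\zeta^k$ for $|\zeta|>1$. There is $t\in[0,\frac34]$ for which
\[
\kappa:=\sum_{k=1}^nk\,c_kc_{-k}>0 .
\]
\end{lemm}

\begin{proof}
Put $\sigma=n/m\notin\mathbb Z$. We first choose $t$ so that $c_0=0$. By the binomial formula,
\[
c_0=\sum_{\substack{0\le j\le n\\ j\equiv n\ (2)}}\gamma_jt^j,\qquad
\gamma_j=2^j\binom{\sigma}{(n+j)/2}\binom{(n+j)/2}{j}\neq0 .
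\]
If $n$ is odd, take $t=0$. If $n$ is even, then $m\ge3$ and $n\ge4$, so $\nu:=n(n-2\sigma)\ge n^2/3\ge3\sigma^2$. We have
\[
\frac{\gamma_{j+2}}{\gamma_j}=-\frac{(n-j)(n+j-2\sigma)}{(j+1)(j+2)},
\qquad 0<(n-j)(n+j-2\sigma)\le\nu+\sigma^2\le\frac{4\nu}3 .
\]
At $t=\sqrt{3/\nu}\le\frac34$, this gives $c_0/\gamma_0=1-\tau_1+\tau_2-\cdots$ with $\tau_1=\frac32$ and $0\le\tau_{l+1}\le\tau_l/3$. So $c_0/\gamma_0\le1-\frac32+\frac12=0$ there. Since $c_0/\gamma_0=1$ at $t=0$, the coefficient $c_0$ has a zero in $(0,\frac34]$.

Fix such a $t$. Write $y=\psi_1^n=f+g$, where $f$ is a real polynomial and $g=O(1/\zeta)$. Thus $f(0)=0$ and $y'/y=\sigma p_1'/p_1$. The non-zero roots of $p_1$ are two simple non-real roots $\omega$ and $\bar\omega$. Let $[\,\cdot\,]$ denote the coefficient of $1/\zeta$ in an expansion on $|\zeta|>1$. It vanishes on derivatives and on functions that are $O(\zeta^{-2})$, and $\kappa=[gf']=[gy']$. The residue theorem gives
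\begin{align*}
\sigma\bigl(f(\omega)+f(\bar\omega)\bigr)&=[fy'/y]=[y'-gy'/y]=0,\\
\sigma\bigl(f(\omega)^2+f(\bar\omega)^2\bigr)&=[f^2y'/y]=[yy'-2gy'+g^2y'/y]=-2\kappa .
\end{align*}
So $f(\omega)$ is purely imaginary, and $\kappa=\sigma|f(\omega)|^2$.

Suppose that $f(\omega)=0$. Then $f$ vanishes at every root of $p_1$, so $f'-fy'/y$ is a polynomial. It equals $gy'/y-g'=O(\zeta^{-2})$, and hence is zero. But then $f'/f$ has the non-integer residue $\sigma$ at $\omega$, which is absurd.
\end{proof}

\begin{prop}\label{p-true}
No element of $\M(P)$ has a true branch point.
\end{prop}

\begin{proof}
Suppose that $X\in\M(P)$ has one, and take $t$ from Lemma~\ref{l-sign}. We have $F\circ\psi_\e=G+T\circ\psi_\e$, where $G=H\circ p_\e=\sum_{k\ge0}G_k\zeta^k$ is holomorphic on the closed unit disk. Write $T\circ\psi_\e=\sum_{k\in\mathbb Z}s_k\zeta^k$ on $|\e|<|\zeta|\le1$. The change of variable $w=\psi_\e(\zeta)$ and Cauchy's theorem give
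\[
\sum_{k\ge1}k\,G_k\cdot s_{-k}=\frac1{2\pi i}\oint_{|\zeta|=1}(T\circ\psi_\e)\cdot dG
=\frac1{2\pi i}\oint_{\partial\Omega}T(w)\cdot d\bigl(H(w^m)\bigr)=0 .
\]
So $G$ drops out of Lemma~\ref{l-energy}:
\[
\Delta=\sum_{k\ge1}k\,\bigl(\Re(s_k\cdot s_{-k})+|s_{-k}|^2\bigr).
\]
As $\e\to0$,
\[
\sum_{k\in\mathbb Z}\e^{k-n}s_k\,\xi^k=\e^{-n}\,T\bigl(\e\psi_1(\xi)\bigr)\longrightarrow A\,\psi_1(\xi)^n
\]
uniformly on $2\le|\xi|\le3$. Hence $\e^{k-n}s_k\to c_kA$ for each $k$, with $c_k=0$ for $k>n$. For $k\ge1$, Cauchy's estimates give $|s_k|\le C3^{-k}|\e|^{n-k}$ and $|s_{-k}|\le C2^k|\e|^{n+k}$. By dominated convergence,
\[
\Delta=\kappa\Re\bigl(\e^{2n}A\cdot A\bigr)+o(|\e|^{2n}).
\]
By \eqref{AA}, the leading term is negative for a suitable argument of $\e$ if $z_0\in\C_+$, and for $\e>0$ if $z_0\in\R$. Thus $E(Y:X)<0$ for some small $\e$, a contradiction.
\end{proof}

\section{False branch points}\label{s-false}

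Choose a point $q\notin P$ which is the image of a regular interior point under some element of $\M(P)$. Consider all pairs $(X,z)\in\M(P)\times\C_+$ with $X(z)=q$, and put
\[
\mu(X,z)=|F'(z)|\,\Im z .
\]
This is half the conformal radius of the surface at that point. It is invariant under increasing real affine changes of variable.

Take a maximizing sequence $(X_k,z_k)$ with $X_k$ normalized, and apply Proposition~\ref{p-compact}. Since $q\notin P$, the points $z_k$ accumulate neither on $\R$ nor at infinity. So $\mu$ attains its maximum, which is positive.

\begin{prop}\label{p-false}
If $(X,z)$ maximizes $\mu$, then $X$ has no branch point.
\end{prop}

\begin{proof}
We may assume that the maximum is attained at $(X,i)$. Let $z_0$ be a branch point. It is different from $i$, and it is false by Proposition~\ref{p-true}. Take a chart as in Section~\ref{s-normal} that avoids $i$, and take $t=0$.

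Now $F\circ\psi_\e=H\circ p_\e$ is holomorphic on the whole new disk, so there $Y$ is the analytic continuation of $X\circ\chi^{-1}$. Thus $Y$ is a minimal disk, and it lies in the closed convex hull of $P$ by the maximum principle. Lemma~\ref{l-energy} gives $E(Y:X)=0$. By additivity of the relative energy, $Y\in\M(P)$. Moreover $Y(\chi(i))=q$, and so
\begin{equation}\label{ratio}
\frac{\Im\chi(i)}{|\chi'(i)|}=\frac{\mu(Y,\chi(i))}{\mu(X,i)}\le1 .
\end{equation}

We compute $\chi$ to leading order; the result is Schiffer's formula \cite{SS}. Since $\psi_\e$ is univalent for $|\zeta|>C|\e|$, the map $\chi$ extends univalently outside disks of radius $O(|\e|)$ about $z_0$ and $\bar z_0$. These normalized univalent maps form a normal family. Any limit as $\e\to0$ is univalent off $\{z_0,\bar z_0\}$, hence is the identity. So $\chi'\to1$ locally uniformly off these points.

Since $\psi_\e(w)=w+\e^2/(mw)+O(|\e|^4)$ on $|w|=1$, we obtain on this circle
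\[
\chi(\alpha(w))=\chi\bigl(\alpha(\psi_\e(w))\bigr)-\frac{\e^2\alpha'(w)}{mw}+o(|\e|^2).
\]
By construction, the first term on the right extends holomorphically to the unit disk. For $z$ near $i$, Cauchy's formula expresses $\chi(z)-z$ as
\[
\frac1{2\pi i}\oint_{|w|=1}\frac{\chi(\alpha(w))\,\alpha'(w)}{z-\alpha(w)}\,dw ,
\]
plus the mirror integral if the chart is interior. Hence, uniformly near $i$,
\[
\chi(z)=z-\frac c{z-z_0}-\frac{\bar c}{z-\bar z_0}+o(|\e|^2),
\]
where $c=\e^2\alpha'(0)^2/m$ if $z_0\in\C_+$, and $c=\e^2\alpha'(0)^2/(2m)>0$ if $z_0\in\R$. It follows that
\[
\frac{\Im\chi(i)}{|\chi'(i)|}=1+4\Re\frac c{(1+z_0^2)^2}+o(|\e|^2).
\]
The middle term is positive if $z_0$ is real. Otherwise it is positive for a suitable argument of $\e$. This contradicts \eqref{ratio}.
\end{proof}

The disk of Proposition~\ref{p-false} is bounded by $P$, and is immersed in the interior and along the open edges. If $a_\infty=\infty$, it satisfies \eqref{end} with $\lambda>0$, like every element of $\M(P)$. The theorem is proved.

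\appendix
\chapter{Two examples}

These examples justify the comments that follow the statement of the theorem. They play no part in its proof.

\section{A generic polygon that bounds no minimal disk}\label{s-cross}

Take linearly independent points $a_1,a_2,a_3$ in the cone $x_3>(x_1^2+x_2^2)^{1/2}$. Put $a_4=-a_3$ and $a_6=-a_1$, and take $a_5$ in the opposite cone. The hexagon $a_1\cdots a_6$ crosses itself at the origin. Its edges are parallel to
\[
a_1,\quad a_2-a_1,\quad a_3-a_2,\quad a_3,\quad a_5+a_3,\quad a_5+a_1 .
\]
Any three of these vectors are independent when $a_5$ avoids finitely many planes.

Suppose that a conformal harmonic map $X$, continuous on the closed disk, spans this hexagon. Since $|F_3'|^2\le|F_1'|^2+|F_2'|^2$, the function $X_1^2+X_2^2-X_3^2$ is subharmonic; this is the classical cone barrier. It is non-positive on the boundary. As $X_3$ changes sign, it has an interior zero, where the function is non-negative. By the strong maximum principle the function vanishes identically, which is false at $a_1$.

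\section{A forced reflex angle}\label{s-angle}

The class of disks in \cite[D\'efinition~3.4]{Des} requires an angle smaller than $\pi$ at the last vertex. Consider the hexagon with successive vertices
\[
(0,1,0),\quad(-1,1,-1),\quad(-1,-1,1),\quad(1,-1,-1),\quad(1,0,0),\quad(0,0,0).
\]
It has no self-intersection. No two edges are parallel, and the plane $x_2=x_3$ spanned by the fourth and fifth directions contains no other direction. So it satisfies the genericity condition of \cite[D\'efinition~3.2]{Des}.

By Rad\'o's theorem \cite{Rad}, continuous data on the boundary of a bounded convex plane domain extend uniquely to a solution of the minimal surface equation. Let $\varphi$ be the solution on $[-1,1]^2$ with boundary values $x_1x_2$. By uniqueness it is odd in each variable. The hexagon therefore bounds the part of the graph of $\varphi$ lying over three quadrants.

The interior of any minimal disk spanning the hexagon lies over the open square. By the maximum principle, applied to vertical translates of the graph, the disk lies in the graph. It is then a holomorphic or antiholomorphic map into the graph, and by the argument principle it covers the three quadrants exactly once. Its angle at the last vertex is $3\pi/2$.

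\end{document}
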